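\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\Z{\mathbb{Z}}
\def\per{\mathrm{per}}
\def\0{\mathbf{0}}
\def\1{\mathbf{1}}

\title{Nilpotent Boolean networks\\ and periods of strongly connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Boolean network is nilpotent if one of its iterates is constant. Gadouleau and Richard asked which digraphs are interaction graphs of nilpotent networks, and whether convergence can then always be achieved in linear time. We solve the first problem for unate networks, in which each interaction is either an activation or an inhibition. A strongly connected digraph with $n\geq 2$ vertices carries a nilpotent unate network if and only if two of its strongly connected subgraphs, one strictly inside the other, have the same period. This can be tested in polynomial time, and $O(n^2)$ iterations then suffice. For arbitrary Boolean networks, we prove that every strongly connected digraph with more than $n+\log_3 n$ arcs carries a nilpotent network, and that this threshold is sharp. The second question has a negative answer: some digraphs with only three cycles need $n^2/2-O(n)$ iterations. For strongly connected digraphs with $n+k$ arcs and $(\log_2 n)^2\leq k<n$, the optimal convergence time is $\Theta(n\log n/\log k)$ in the worst case.
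\end{abstract}

\section{Introduction}

A {\em Boolean network} (BN) with a set $V$ of $n$ components is a map
\[
f:\{0,1\}^V\to\{0,1\}^V,\qquad x\mapsto (f_i(x))_{i\in V}.
\]
Its {\bf interaction graph} is the digraph $D$ on $V$, possibly with loops, in which $j\to i$ is an arc exactly when $f_i$ depends on $x_j$. We then say that $D$ {\bf carries} $f$. The network is {\bf unate} if each $f_i$ is non-decreasing or non-increasing in each variable, so that each arc has a single sign. This is a standard assumption in models of gene regulation. It holds for threshold networks, and for {\em and-nets}, in which each $f_i$ is a constant or a conjunction of literals.

\smallskip
We say that $f$ is {\bf nilpotent} if $f^t$ is constant for some $t$, and the least such $t$ is the {\bf class} of $f$. Robert \cite{R86} showed that every BN with an acyclic interaction graph is nilpotent. The converse problem is to find the interaction graphs that rule out nilpotency, that is, those which by themselves force multiple fixed points or oscillations.

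\smallskip
For non-Boolean systems this problem is solved. With three or more states per component, every signed digraph carries a nilpotent system \cite{GR16}. For degree-bounded systems, Richard \cite{R19} proved that the only connected exceptions are the signed cycles, and that class $n+1$ suffices. In the Boolean case much less is known, even when no signs are prescribed, which is the setting of this paper. Gadouleau and Richard treated some special families, such as two cycles sharing a vertex, and gave the following sufficient conditions. Here and below, {\em strong} means strongly connected with at least one arc, and the {\bf period} $\per(H)$ of a strong digraph $H$ is the greatest common divisor of its cycle lengths.

\begin{theorem}[\cite{GR16}]\label{thm:GR}
Let $D$ be a strong digraph with $n$ vertices.
\begin{itemize}
\item[{\em (a)}] If some proper spanning subgraph of $D$ is strong with period one, then $D$ carries a nilpotent BN of class at most $n^2-2n+3$.
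\item[{\em (b)}] If the out-neighborhood of some vertex contains a cycle, then $D$ carries a nilpotent BN of class at most $2n-1$.
\end{itemize}
\end{theorem}

The next two questions go back to \cite{GR16}. They correspond to Problems 7 and 8 of the survey \cite{G20}, and signed versions are raised in \cite{R19}.

\begin{question}\label{q:which}
Which digraphs carry a nilpotent BN? Can they be recognized in polynomial time?
\end{question}

\begin{question}\label{q:time}
If an $n$-vertex digraph carries a nilpotent BN, how large can the least class of such a BN be? Is it $O(n)$?
\end{question}

For the weaker property of having exactly one fixed point, Bridoux, Gadouleau, Kutner and Richard \cite{BGKR26} recently proved that recognition is NEXPTIME-complete, although cycles are the only strong digraphs that fail.

\subsection{Existence of nilpotent networks}

We call a strong digraph {\bf redundant} if it has strong subgraphs $H\subsetneq H'$ with $\per(H)=\per(H')$, and {\bf irredundant} otherwise. The subgraphs need not be induced or spanning. Our first result answers Question~\ref{q:which} for unate networks.

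\begin{theorem}\label{thm:main}
For every digraph $D$ with $n$ vertices, the following are equivalent.
\begin{itemize}
\item[{\em (a)}] $D$ carries a nilpotent unate BN.
\item[{\em (b)}] $D$ carries a nilpotent and-net of class at most $2n^2+3n$.
\item[{\em (c)}] Every initial strong component of $D$ that contains an arc is redundant.
\end{itemize}
These conditions can be tested in polynomial time.
\end{theorem}

We now turn to arbitrary BNs. The {\bf excess} of a strong digraph is its number of arcs minus its number of vertices. The cycles, which are the exceptions in \cite{R19}, are the strong digraphs of excess zero. In the Boolean case the exceptions have at most logarithmic excess, and we determine the exact bound.

\begin{theorem}\label{thm:threshold}
Every strong digraph with $n$ vertices and excess greater than $\log_3 n$ carries a nilpotent and-net of class at most $2n^2+3n$. On the other hand, for every $k\geq 1$ there is a strong digraph of excess $k$, whose order $n$ satisfies $\lfloor\log_3 n\rfloor=k$, that carries no nilpotent BN.
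\end{theorem}

A {\em junction} of a digraph is a vertex of in-degree at least two. We call $D$ {\bf tame} if every strong subgraph $H$ of $D$ has a cycle containing at most one junction of $H$. For instance, the interaction graphs of feedback shift registers are tame. On tame digraphs, non-unate networks give nothing more.

\begin{theorem}\label{thm:tame}
A tame strong digraph carries a nilpotent BN if and only if it is redundant.
\end{theorem}

One case of Question~\ref{q:which} remains open. We do not know whether an irredundant strong digraph can carry a nilpotent BN. By the three theorems above, such a network would be non-unate, and the digraph would be non-tame and of excess at most $\log_3 n$.

\subsection{Convergence time}

The linear bound proposed in Question~\ref{q:time} is false, even though no signs are prescribed and all local functions are allowed.

\begin{theorem}\label{thm:quadratic}
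Let $n\geq 16$ with $n\equiv 4\pmod 6$. There is a strong digraph with $n$ vertices and excess two that carries a nilpotent and-net, and on which every nilpotent BN has class greater than $(n/2-5)(n-1)$.
\end{theorem}

Thus the quadratic bound in Theorem~\ref{thm:main} has the right order of magnitude. Faster convergence becomes possible as the excess grows.

\begin{theorem}\label{thm:tradeoff}
Let $n$ and $k$ be positive integers.
\begin{itemize}
\item[{\em (a)}] If $h\geq 1$ and $\binom{\lceil k/2\rceil}{h}\geq 2hn$, then every strong digraph with $n$ vertices and excess $k$ carries a nilpotent unate BN of class at most $(4h+6)n$.
\item[{\em (b)}] If $k<n$, then there is a strong digraph with $n$ vertices and excess $k$ on which every nilpotent BN has class at least $n\cdot\max(1,\lfloor \log n/\log(4k+4)\rfloor)$.
\end{itemize}
\end{theorem}

For $k>\log_3 n$, let $\gamma(n,k)$ be the least $t$ such that every strong digraph with $n$ vertices and excess $k$ carries a nilpotent BN of class at most $t$.

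\begin{corollary}\label{cor:tradeoff}
For $(\log_2 n)^2\leq k<n$ we have $\gamma(n,k)=\Theta(n\log n/\log k)$. Furthermore, for every fixed $\varepsilon>0$ we have $\gamma(n,k)=O(n)$ when $k\geq n^\varepsilon$, whereas $\gamma(n,k)/n\to\infty$ when $\log_3 n<k\leq n^{o(1)}$.
\end{corollary}

\begin{proof}[{\bf Proof}]
The lower bounds follow from Theorem~\ref{thm:tradeoff}(b). For the first upper bound, let $h=\lceil 6\log n/\log k\rceil$. Then $h\leq 7\sqrt k$, so for large $n$ we have
\[
\binom{\lceil k/2\rceil}{h}\geq \Big(\frac{k}{2h}\Big)^h\geq k^{h/3}\geq n^2\geq 2hn,
\]
and Theorem~\ref{thm:tradeoff}(a) applies. For the second, apply it with a fixed $h>1/\varepsilon$.
\end{proof}

Section~\ref{sec:ears} contains the graph-theoretic tools. Nilpotent networks are constructed in Section~\ref{sec:construction}, where Theorem~\ref{thm:tradeoff}(a) is proved. Theorems~\ref{thm:main}, \ref{thm:threshold} and \ref{thm:tame} are proved in Section~\ref{sec:obstruction}, and the lower bounds on the class in Section~\ref{sec:slow}.

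\section{Periods and ears}\label{sec:ears}

Walks, paths and cycles are directed, and $|W|$ is the number of arcs of a walk $W$. A strong component is {\em initial} if no arc enters it. We write $\1_U$ for the indicator vector of a set $U$, and $e_j=\1_{\{j\}}$.

\smallskip
Let $H$ be a strong digraph. It is classical that there is a map $\varphi:V(H)\to\Z_d$ with $\varphi(i)=\varphi(j)+1$ for every arc $j\to i$ if and only if $d$ divides $\per(H)$. For $d=\per(H)$ we call such a map a {\em phase}; it is unique up to an additive constant. Each phase defines a {\bf layer}, namely the set of pairs $(i,t)\in V(H)\times\Z$ with $t\equiv\varphi(i)\pmod d$. We say that a walk $W$ from $j$ to $i$ {\em joins} $(j,t)$ to $(i,t+|W|)$. Thus walks of $H$ stay within a layer.

\smallskip
Let $H$ be a strong subgraph of a strong digraph $D$. An {\bf ear} of $H$ is a walk $P=p_0p_1\dots p_\ell$ of $D$, with $\ell\geq 1$ and no arc in $H$, whose ends are in $H$ and whose inner vertices are distinct and outside $H$. The two ends may coincide. Every strong subgraph containing $H$ is obtained from $H$ by adding ears one at a time \cite{BG08}, and each ear raises the excess by one.

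\smallskip
The ear $P$ is {\bf in phase} if $\varphi(p_\ell)=\varphi(p_0)+\ell$. If $W$ is a closed walk of $H\cup P$ that traverses $P$ exactly once, then the above description of the period gives
\begin{equation}\label{eq:gcd}
\per(H\cup P)=\gcd(\per(H),|W|).
\end{equation}
Moreover, $P$ is in phase if and only if $\per(H)$ divides $|W|$. Hence $D$ is redundant if and only if some strong subgraph has an ear in phase.

\smallskip
A {\em shortcut} of $P$ is an ear of $H\cup P$ that ends at an inner vertex $p_i$ and starts either in $H$ or at some $p_j$ with $1\leq j<i$.

\begin{lemma}\label{lem:shortcut}
Let $P$ be an ear of $H$ in phase. There are a strong subgraph $H'\supseteq H$ and an ear $P'$ of $H'$, in phase and without shortcut, such that $P'$ is a segment of $P$ and $H\cup P\subseteq H'\cup P'$.
\end{lemma}

\begin{proof}[{\bf Proof}]
Suppose that $Q$ is a shortcut ending at $p_i$. Let $j=0$ if $Q$ starts in $H$, and otherwise let $p_j$ be its first vertex. Let $P'=p_j\dots p_i$, and let $H'$ be obtained from $H\cup P\cup Q$ by deleting the arcs and the inner vertices of $P'$. Then $H'$ consists of $H$ and one ear, so it is strong, and $P'$ is an ear of $H'$ shorter than $P$.

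A closed walk of $H\cup P$ that traverses $P$ once is also a closed walk of $H'\cup P'$ that traverses $P'$ once. Its length is a multiple of $\per(H)$, hence of $\per(H')$. So $P'$ is in phase, and we repeat the operation until no shortcut is left.
\end{proof}

\begin{lemma}\label{lem:three}
An irredundant strong digraph $D$ of excess $k$ has a cycle of length at least $3^k\per(D)$.
\end{lemma}

\begin{proof}[{\bf Proof}]
We use induction on $k$. If $k=0$ then $D$ is a cycle. Otherwise write $D=H\cup P$, with $H$ strong and $P$ an ear of $H$, and let $C$ be a cycle containing $P$. Building $D$ from $C$ by adding ears, we obtain a second such decomposition $D=H'\cup P'$, with $C\subseteq H'$.

By (\ref{eq:gcd}) we have $\per(D)=\gcd(\per(H),|C|)$. Since $\per(D)$ divides $\per(H')$, which divides $|C|$, it follows that $\per(D)=\gcd(\per(H),\per(H'))$. So the integers $\per(H)/\per(D)$ and $\per(H')/\per(D)$ are coprime. Both are at least two because $D$ is irredundant, so one of them is at least three. We apply the induction hypothesis to the corresponding subgraph, which is irredundant and has excess $k-1$.
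\end{proof}

A {\em circulation} is an integer function on the arcs, possibly with negative values, whose inflow equals its outflow at each vertex. Its {\em total} is the sum of its values. The total of a circulation $z$ on a strong digraph is a multiple of the period, because $\sum z(j\to i)(\varphi(i)-\varphi(j))=0$.

\begin{lemma}\label{lem:circulation}
Let $D$ be an irredundant strong digraph.
\begin{itemize}
\item[{\em (a)}] Distinct paths with the same ends have distinct lengths, and distinct unions of vertex-disjoint cycles have distinct numbers of arcs.
\item[{\em (b)}] Fix a layer of a strong subgraph $K$. Let $W$ and $W'$ be walks without repeated arcs, possibly of length zero, each joining a point of this layer to the same pair $(i,t)$. Then $W$ and $W'$ use the same arcs outside $K$.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
For (a), take two such paths or unions with equally many arcs, let $z$ be the difference of their indicator vectors, and let $K$ be empty. For (b), let $Z$ be a path of $K$ from the first vertex of $W$ to that of $W'$, and let $z=\1_W-\1_{W'}-\1_Z$. In both cases $z$ is a circulation with values in $\{-1,0,1\}$ outside $K$. Its total is zero in (a), and a multiple of $\per(K)$ in (b). We have to show that $z$ vanishes outside $K$.

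Suppose not, and let $H$ be a minimal strong subgraph containing $K$ and the support of $z$. If $H$ is a cycle, then $K$ is empty and $z$ is a non-zero constant on $H$, which is impossible. So $H=H'\cup P$, where $H'\supseteq K$ is strong and $P$ is an ear of $H'$. The function $z$ is constant on $P$, and non-zero by minimality; up to sign, its value is $1$. If $C$ is a cycle of $H$ containing $P$, then $z-\1_C$ is a circulation on $H'$. The totals of $z$ and of $z-\1_C$ are both multiples of $\per(H')$, so $|C|$ is one too. Hence $P$ is in phase, a contradiction.
\end{proof}

\section{Construction of nilpotent networks}\label{sec:construction}

We place conjunctions on a strong subgraph $H$ and negate the last arc of an ear. This idea comes from \cite{GR16}, and it is used for fixed points in \cite{BGKR26}. As in any conjunctive network \cite{JLV10}, a single $0$ eventually fills its layer, and an ear in phase turns a $1$ into a $0$ of the same layer. The difficulty is that the rest of the digraph may stop this signal at the inner vertices of the ear.

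\smallskip
Let $D$ be strong with $n$ vertices, and let $H$ be a strong subgraph with $N$ vertices and period $d$. Let $P=p_0\dots p_\ell$ be an ear of $H$, in phase and without shortcut. Put $u=p_0$ and $v=p_\ell$.

\smallskip
Let $R_0$ be the set of vertices reachable from $V(H)$ without meeting the inner vertices of $P$. For $i=1,\dots,\ell-1$ in turn, let $R_i$ be the set of vertices reachable from $p_i$ without meeting $R_0\cup\dots\cup R_{i-1}$ or $\{p_{i+1},\dots,p_{\ell-1}\}$. These sets partition $V$. Choose an out-forest spanning $R_0$ whose roots are the vertices of $H$ and, for $i\geq 1$, an out-tree spanning $R_i$ with root $p_i$. Since $P$ has no shortcut,
\begin{equation}\label{eq:back}
\text{every in-neighbor $y\neq p_{i-1}$ of an inner vertex $p_i$ lies in some $R_j$ with $j\geq i$.}
\end{equation}

\smallskip
The {\em main arcs} are the arcs of $H$, of the forest and of the trees, together with all the arcs of $P$ but the last. Every vertex is entered by a main arc and is reachable from $u$ along main arcs. The only main arc entering an inner vertex $p_i$ comes from $p_{i-1}$. We define
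\begin{equation}\label{eq:f}
f_i(x)=\Big(\bigwedge_{j\to i\text{ main}}x_j\Big)\wedge\neg\psi_i(x),
\end{equation}
where $\psi_i$ is the disjunction of the remaining inputs of $i$, and $\psi_i=0$ if there are none. This is an and-net carried by $D$. We also use a unate {\em variant}: at each inner vertex of $P$ that is a junction of $D$, we take for $\psi_i$ the conjunction of the remaining inputs. The observations below hold for both networks.

\smallskip
Fix a trajectory $x(t)=f^t(x(0))$. Along main arcs, zeros propagate forward in time and ones propagate backward. A time $t\geq 0$ is {\em active} if $x_u(t)=1$. For $0\leq i<\ell$, it {\em reaches} $p_i$ if $x_{p_i}(t+i)=1$, and it {\em passes} if it reaches $p_{\ell-1}$. A time that reaches $p_i$ reaches all earlier vertices of $P$, so it is active. Since the last arc of $P$ is not main,
\begin{equation}\label{eq:kill}
\text{if $t$ passes, then $x_v(t+\ell)=0$.}
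\end{equation}
Let $y$, $i$ and $j$ be as in (\ref{eq:back}), let $\delta$ be the depth of $y$ in its tree, and put $\kappa=j-i+1+\delta$. Then $1\leq\kappa\leq |R_i|+\dots+|R_j|$. Going back from $y$ to the root $p_j$, we see that
\begin{equation}\label{eq:block}
\text{if $t\geq\kappa$ and $x_y(t+i-1)=1$, then $t-\kappa$ reaches $p_j$.}
\end{equation}
So a signal can only be stopped by an earlier signal that went further.

\begin{lemma}\label{lem:construction}
Every redundant strong digraph with $n$ vertices carries an and-net $f$ such that $f^{2n^2+3n}$ is constant and equal to $\0$.
\end{lemma}

\begin{proof}[{\bf Proof}]
By Lemma~\ref{lem:shortcut} we can choose $H$ and $P$ as above. Let $f$ be the and-net (\ref{eq:f}), and fix a trajectory. We first show that
\begin{equation}\label{eq:pass}
\text{if $t\geq n-N$ is active, then some time in $[t-(n-N),t]$ passes.}
\end{equation}
If $t$ reaches $p_{i-1}$ but not the inner vertex $p_i$, then $x_y(t+i-1)=1$ for some in-neighbor $y\neq p_{i-1}$ of $p_i$. By (\ref{eq:block}), we can replace $t$ by a time that reaches some $p_j$ with $j\geq i$ and is smaller by at most $|R_i|+\dots+|R_j|$. We repeat this until the time passes. Successive replacements use disjoint ranges of indices, so the total decrease is at most $\sum_{i\geq 1}|R_i|\leq n-N$. This proves (\ref{eq:pass}).

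\smallskip
Next, $H$ has a walk from $v$ to $u$ of every length $L\geq N^2/d$ with $L\equiv-\ell\pmod d$. Indeed, let $s\leq N$ be the length of a cycle of $H$ through $v$. Modulo $s$, the lengths of the closed walks at $v$ form the subgroup generated by $d$. Since $P$ is in phase, some walk of $H$ from $v$ to $u$ therefore has length congruent to $L$ modulo $s$. Along a shortest such walk, the pair formed by the current vertex and the current length modulo $s$ never repeats, and at most $Ns/d$ such pairs can occur. So this walk is shorter than $L$, and we lengthen it by going around the cycle.

Together with (\ref{eq:kill}), this shows that if $t$ passes, then no time $t'\geq t+\ell+N^2/d$ with $t'\equiv t\pmod d$ is active. Hence the passing times in one residue class modulo $d$ lie in an interval of length $\ell+N^2/d$.

\smallskip
Now let $T\geq n$ be active, and let $\theta$ be a real number in $[n,T]$. Going backward around a cycle of $H$ through $u$, we find an active time in $(\theta-N,\theta]$. By (\ref{eq:pass}) there is a passing time in $(\theta-n,\theta]$. Thus $[n,T]$ is covered by $d$ intervals of length $\ell+N^2/d+n$. Since $d\leq N$ and $\ell\leq n-N+1$,
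\[
T-n\leq d(\ell+n)+N^2\leq N(2n+1)\leq 2n^2+n.
\]
So $x_u(t)=0$ for all $t>2n^2+2n$. This zero spreads along the main arcs to every vertex within $n-1$ steps.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:tradeoff}(a)}]
Write $D=H_k$, where $H_0$ is a cycle and $H_i=H_{i-1}\cup P_i$ for an ear $P_i$. Each junction of $D$ is the last vertex of an ear, so there are at most $k$ junctions, and each of them is an inner vertex of at most one ear. Hence the set $I$ of indices $i$ such that at most one inner vertex of $P_i$ is a junction of $D$ has size at least $\lceil k/2\rceil$.

\smallskip
Fix a vertex $r$ of $H_0$. For each $i\in I$, there is a closed walk $W_i$ at $r$ in $H_i$ that traverses $P_i$ once and has length less than $2n$. The sums $\sum_{i\in J}|W_i|$, over the $h$-element subsets $J$ of $I$, take fewer than $2hn$ values, so two subsets give the same sum. Delete their common elements, let $i$ be the largest remaining index, and put $H=H_{i-1}$ and $P=P_i$. By concatenation, we obtain two closed walks at $r$ of the same length, at most $2hn$. One lies in $H$; the other lies in $H\cup P$ and traverses $P$ exactly once. In particular $P$ is in phase.

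\smallskip
These properties, and the bound on the number of inner junctions, are preserved when Lemma~\ref{lem:shortcut} is applied. So we may assume that $P$ has no shortcut. Append to both walks a closed walk of $H$ through $r$ and $u$, of length at most $2n$, and let $L\leq 2(h+1)n$ be their new common length. Then $H$ has a closed walk of length $L$ at $u$, and a walk of length $L-\ell$ from $v$ to $u$. Let $f$ be the variant of (\ref{eq:f}). For every trajectory and every $t\geq 0$:
\begin{itemize}
\item[(i)] if $t+L$ is active, then $t$ is active;
\item[(ii)] if $t$ passes, then $t+L$ is not active, by (\ref{eq:kill}).
\end{itemize}

Suppose that $t+2L$ is active for some $t\geq n$. Then $t$ and $t+L$ are active and do not pass. So $P$ has an inner junction $p_a$, and both times reach $p_{a-1}$ but not $p_a$. Fix an in-neighbor $y\neq p_{a-1}$ of $p_a$. Since $\psi_{p_a}$ is a conjunction, $y$ has value $1$ at times $t+a-1$ and $t+L+a-1$. By (\ref{eq:block}), both $t-\kappa$ and $t+L-\kappa$ reach some $p_j$ with $j\geq a$. The later inner vertices copy their unique input, so both times pass. This contradicts (ii).

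Hence no time $t\geq 2L+n$ is active, and $f$ is nilpotent of class at most $2L+2n\leq(4h+6)n$.
\end{proof}

\section{Obstructions to nilpotency}\label{sec:obstruction}

If $f$ is nilpotent with fixed point $\xi$, then $x\mapsto f(x\oplus\xi)\oplus\xi$ has the same interaction graph and the same class, and it is unate if $f$ is. So from now on, nilpotent networks are assumed to satisfy $f(\0)=\0$. A vertex of in-degree one then copies its input.

\smallskip
Let $f$ be carried by $D$, with $f(\0)=\0$. For a strong subgraph $H$ of $D$, let $f^H$ be the network on $V(H)$ obtained from $f$ by setting to $0$ the input along every arc that is not in $H$. We say that a trajectory {\em lives on} a layer if it never reaches $\0$ and every pair $(i,t)$ with $x_i(t)=1$ is in this layer. We have:
\begin{equation}\label{eq:layer}
\text{if $f^H$ is not nilpotent, then one of its trajectories lives on a layer of $H$.}
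\end{equation}
Indeed, the values on a layer depend only on the initial values on that layer. So we may take a trajectory that never reaches $\0$, keep a layer containing infinitely many ones, and set the other layers to zero.

\smallskip
The {\bf closure} of $f$ is the monotone network $\hat f\geq f$ defined by $\hat f_i(x)=\max_{y\leq x}f_i(y)$. Let $D^+$ be the spanning subgraph of $D$ obtained by deleting the arcs $j\to i$ such that $f_i$ is non-increasing in $x_j$. Then $\hat f_i$ depends only on the in-neighbors of $i$ in $D^+$.

\smallskip
We will use the following observation twice. Suppose that $\hat f(y)\leq y$ and that the decreasing sequence $y^s=\hat f^s(y)$ reaches $\0$. Define the {\em rank} of a vertex $i$ as the least $s$ with $y^s_i=0$. Then
\begin{equation}\label{eq:rank}
\begin{array}{c}
\text{if $i$ has positive rank and $f_i(x)=1$,}\\
\text{then $x_j=1$ for some in-neighbor $j$ of $i$ in $D^+$ of smaller rank.}
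\end{array}
\end{equation}
Otherwise, if $s$ is the rank of $i$, we would have $f_i(x)\leq\hat f_i(x)\leq\hat f_i(y^{s-1})=0$.

\smallskip
The next lemma finds, inside any network, a subnetwork whose layers can only be disturbed through an ear in phase.

\begin{lemma}\label{lem:core}
Let $f$ be a nilpotent BN carried by a strong digraph $D$. There is a strong subgraph $H$ of $D^+$ such that:
\begin{itemize}
\item[{\em (a)}] the fixed points of the closure of $f^H$ are exactly $\0$ and $\1$;
\item[{\em (b)}] $f^H$ is nilpotent or $H$ has an ear in phase.
\end{itemize}
\end{lemma}

\begin{proof}[{\bf Proof}]
No $f_i$ is constant, so $\hat f(\1)=\1$. Let $U$ be a minimal non-empty set with $\hat f(\1_U)=\1_U$. Since $\hat f(\0)=\0$, every vertex of $U$ has an in-neighbor in $D^+[U]$. Let $H$ be an initial strong component of $D^+[U]$; it contains an arc. Put $g=f^H$, and write $x_H$ for the restriction of $x$ to $V(H)$. Every arc of $D^+$ from $U$ to $V(H)$ belongs to $H$, so
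\begin{equation}\label{eq:restrict}
\hat f_i(x)=\hat g_i(x_H)\qquad\text{for all $x\leq\1_U$ and $i\in V(H)$.}
\end{equation}

In particular $\0$ and $\1$ are fixed by $\hat g$. Let $z\neq\1$ be a fixed point of $\hat g$. Let $y$ be equal to $z$ on $V(H)$, to $1$ on $U\setminus V(H)$, and to $0$ elsewhere. Then $\hat f(y)\leq y$, and the iterates of $y$ decrease to a fixed point of $\hat f$ that equals $z$ on $V(H)$ and lies strictly below $\1_U$. By minimality this fixed point is $\0$. So $z=\0$, which proves (a). The same argument with $z=\0$ provides ranks, which are positive on $U\setminus V(H)$.

\smallskip
Suppose that (b) fails. By (\ref{eq:layer}), some trajectory of $g$ lives on a layer $\Lambda$. Extend its initial configuration by zeros, and let $x(t)$ be the resulting trajectory of $f$. Since $f\leq\hat f$, we have $x(t)\leq\1_U$ for all $t$. We show by induction that the two trajectories agree on $V(H)$, which contradicts the nilpotency of $f$.

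Assume that they agree up to time $t$, and let $i\in V(H)$. If $(i,t+1)\notin\Lambda$, then all in-neighbors of $i$ in $H$ have value $0$ at time $t$. By (\ref{eq:restrict}), both trajectories have value $0$ at $(i,t+1)$.

If $(i,t+1)\in\Lambda$, it suffices to show that $x_j(t)=0$ for every arc $j\to i$ outside $H$. Suppose that $x_j(t)=1$. Starting from $(j,t)$, apply (\ref{eq:rank}) backward in time as long as the current vertex is outside $H$. This is possible because $x(0)$ vanishes outside $H$. The ranks decrease, so the vertices met are distinct. The process stops at a vertex of $H$ with value $1$, hence at a point of $\Lambda$. The path obtained, followed by the arc $j\to i$, is an ear of $H$ joining two points of $\Lambda$. This ear is in phase, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Clearly (b) implies (a).

Suppose that (a) holds. The restriction of the network to an initial strong component is nilpotent and unate, so to prove (c) we may assume that $D$ is strong. Let $H$ be given by Lemma~\ref{lem:core}. Since $f$ is unate and $H\subseteq D^+$, the network $f^H$ is monotone, and thus equal to its closure. It has two fixed points, so it is not nilpotent. Hence $H$ has an ear in phase, and $D$ is redundant.

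Suppose that (c) holds. Use Lemma~\ref{lem:construction} on each initial strong component that contains an arc, the constant $0$ at each source, and the conjunction of all inputs at every other vertex. Each vertex is at distance at most $n-N$ from some initial component, where $N$ is the order of that component. So its value is $0$ from time $2N^2+3N+n-N\leq 2n^2+3n$ on. This proves (b).

\smallskip
It remains to test whether a strong digraph $D$ of excess $k$ is redundant. If $k=0$ it is not, and if $k>\log_3 n$ it is, by Lemma~\ref{lem:three}. In the remaining case, at most $2k$ arcs enter junctions of $D$, and every cycle contains a junction. A strong subgraph is determined by which of these arcs it contains: it is recovered by following each of them backward up to the previous junction. So there are at most $4^k\leq n^2$ strong subgraphs, and we can list them and compare their periods in polynomial time.
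\end{proof}

\begin{remark}
{\em For a unate network, $D^+$ consists of the positive arcs, and the ear found in the proof of Lemma~\ref{lem:core} has exactly one negative arc, the last. Translating by $\xi$ does not change the signs of cycles. We thus obtain a necessary condition when signs are prescribed, as in \cite{R19}. If a strong signed digraph without parallel arcs carries a nilpotent BN, then it has a strong subgraph with only positive cycles and an ear in phase that creates a negative cycle.}
\end{remark}

Non-unate networks require one more lemma. Its proof adapts the usual argument that a tropical matrix with a kernel vector has two optimal permutations (see \cite{RST05}).

\begin{lemma}\label{lem:spreading}
Let $K$ be an irredundant strong digraph. Let $g$ be a BN on $V(K)$ such that $g_i(x)=0$ when no in-neighbor of $i$ has value $1$, and $g_i(x)=1$ when exactly one has. Then $g$ is not nilpotent.
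\end{lemma}

\begin{proof}[{\bf Proof}]
Suppose that $g$ is nilpotent, and consider the trajectory of $e_w$ for some vertex $w$. By Lemma~\ref{lem:circulation}(a), a vertex at distance $\delta\geq 1$ from $w$ has exactly one in-neighbor at distance $\delta-1$. By induction, it first takes the value $1$ at time $\delta$. So we can define $\tau(i)$ as the last time at which $i$ has value $1$.

\smallskip
Give weight $1$ to the arcs of $K$, and add a dummy loop of weight $0$ at every vertex. Define the {\em score} of an arc, dummy or not, as its weight plus the value of $\tau$ at its tail. Among the arcs entering a vertex $i$, the maximum score is attained at least twice. Indeed, let $M$ be the maximum score of an arc of $K$ entering $i$. Then $\tau(i)\leq M$. If only one such arc has score $M$, then $i$ has value $1$ at time $M$, so the dummy loop also has score $M$.

\smallskip
Let $F$ be a cover of the vertices by disjoint cycles, dummy loops allowed, of maximum weight. Let $a_i$ be the arc of $F$ entering $i$, and let $b_i\neq a_i$ be an arc of maximum score entering $i$. Map $i$ to the vertex $i'$ such that $a_{i'}$ and $b_i$ have the same tail, and let $Z$ be a periodic orbit of this map. The arcs $a_i$ and the arcs $b_i$, for $i\in Z$, have the same set of tails. So replacing the former by the latter gives another cover $F'$. The sum of the scores does not decrease, hence neither does the weight. Thus $F$ and $F'$ have equal weights. After the dummy loops are deleted, this contradicts Lemma~\ref{lem:circulation}(a).
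\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:tame}}]
One direction is Lemma~\ref{lem:construction}. For the other, suppose that some tame irredundant strong digraph $D$ carries a nilpotent BN $f$, and choose $D$ with as few arcs as possible. Strong subgraphs of $D$ are tame and irredundant. Therefore
\begin{equation}\label{eq:minimal}
\text{if $H\subsetneq D$ is strong and no component of $f^H$ is constant, then $f^H$ is not nilpotent.}
\end{equation}
Otherwise an initial strong component of the interaction graph of $f^H$ would be a smaller example. It follows that the subgraph given by Lemma~\ref{lem:core} is $D$ itself, so $\0$ and $\1$ are the only fixed points of $\hat f$.

\smallskip
Call an arc $j\to i$ {\em necessary} if $x_j=0$ implies $f_i(x)=0$, and {\em sufficient} if $f_i(e_j)=1$. In each of the following three cases we find a trajectory of $f$ that never reaches $\0$.

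\smallskip
{\bf Case 1: some cycle $C$ consists of necessary arcs.} Let $y=\1_{V\setminus V(C)}$. Then $\hat f(y)\leq y\neq\1$, so the iterates of $y$ reach $\0$. This defines ranks, which are positive outside $C$.

For each $i$, choose a set $N_i$ of in-neighbors with $f_i(\1_{N_i})=1$; it is not empty. Let $K$ be an initial strong component of the digraph formed by the arcs $j\to i$ with $j\in N_i$. By (\ref{eq:rank}), a vertex of $K$ of least rank lies on $C$. All necessary arcs have been chosen, so $C\subseteq K$.

Let $\Lambda$ be a layer of $K$, and start from the configuration with $x_i(0)=1$ exactly when $(i,0)\in\Lambda$. Since the arcs of $C$ are necessary, a vertex of $C$ can have value $1$ only on $\Lambda$. We show by induction on time that every point of $\Lambda$ has value $1$.

Let $(i,t+1)\in\Lambda$, so that the vertices of $N_i$ have value $1$ at time $t$. Suppose that another in-neighbor $j$ also has value $1$. Apply (\ref{eq:rank}) backward from $(j,t)$ until the cycle $C$ or the time $0$ is reached. In either case we stop at a point of $\Lambda$. The path obtained, followed by $j\to i$, has no repeated arc, uses an arc outside $K$, and joins two points of $\Lambda$. This contradicts Lemma~\ref{lem:circulation}(b), with $W'$ of length zero. Hence $x_i(t+1)=f_i(\1_{N_i})=1$.

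\smallskip
{\bf Case 2: some cycle consists of sufficient arcs.} In the digraph of sufficient arcs, choose a strong component $K$ that contains an arc and from which no other such component is reachable. By Lemma~\ref{lem:spreading} and (\ref{eq:layer}), some trajectory of $f^K$ lives on a layer $\Lambda$. Extend its initial configuration by zeros, and let $x(t)$ be the resulting trajectory of $f$. We show by induction on $t$ that:
\begin{itemize}
\item[(i)] the two trajectories agree on $V(K)$ at time $t$;
\item[(ii)] if $x_j(t)=1$, then some path of sufficient arcs, with only its first vertex in $K$, joins a point of $\Lambda$ to $(j,t)$.
\end{itemize}
Both hold for $t=0$. Assume that they hold at time $t$, and consider a vertex $i$. If no arc outside $K$ brings a $1$ to $i$, then $i$ evolves as in $f^K$ when $i\in V(K)$, and takes the value $0$ otherwise.

So let $j\to i$ be an arc outside $K$ with $x_j(t)=1$, and let $W$ be the path given by (ii) followed by this arc. By Lemma~\ref{lem:circulation}(b) we have $(i,t+1)\notin\Lambda$, so no arc of $K$ brings a $1$ to $i$. No second arc outside $K$ does either. Indeed, it would give a second walk $W'$ of the same form, and such walks are determined by their sets of arcs, so Lemma~\ref{lem:circulation}(b) would be contradicted again.

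Thus $x_i(t+1)=1$ if and only if $j\to i$ is sufficient. If it is not, then (i) and (ii) hold at $(i,t+1)$. If it is, then the choice of $K$ shows that $i\notin V(K)$ and that $W$ is a path, so they hold as well.

\smallskip
{\bf Case 3: neither of the previous cases occurs.} Since $D$ is tame, it has a cycle $C$ with at most one junction. An arc entering a vertex of in-degree one is both necessary and sufficient. So $C$ has exactly one junction $v$, and the arc $a$ of $C$ entering $v$ is neither necessary nor sufficient.

List the vertices of $C$ starting from $v$, and let $u$ be the last one of out-degree at least two; it exists because $D\neq C$. Let $P$ be the part of $C$ that starts at $u$ and ends with $a$. Let $H$ be obtained from $D$ by deleting the arcs and the inner vertices of $P$. Then $H$ is strong. Indeed, $v$ reaches every vertex of $H$ without using $P$. Every vertex of $H$ also reaches $v$ without using $P$, because $C$ can only be entered at $v$ and $u$ has an outgoing arc that is not in $C$.

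Since $a$ is not necessary, no component of $f^H$ is constant. By (\ref{eq:minimal}) and (\ref{eq:layer}), some trajectory of $f^H$ lives on a layer $\Lambda$. Extend its initial configuration by zeros and iterate $f$. The inner vertices of $P$ only transmit the values of $u$, and $P$ is not in phase. So, by induction on time, a $1$ arriving along $a$ reaches $v$ outside $\Lambda$, when all other inputs of $v$ are $0$. It has no effect, because $a$ is not sufficient. Hence the two trajectories agree on $V(H)$ at all times.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:threshold}}]
By Lemma~\ref{lem:three}, an irredundant strong digraph of excess $k$ has at least $3^k$ vertices. So the first assertion follows from Lemma~\ref{lem:construction}.

For the second, take cycles $C_0,\dots,C_k$ with $|C_i|=2^i3^{k-i}$, such that consecutive cycles share exactly one vertex and the other pairs are disjoint. Their union $D$ has excess $k$, and its order $n=3^{k+1}-2^{k+1}-k$ satisfies $3^k\leq n<3^{k+1}$. The strong subgraphs of $D$ are the unions $C_a\cup\dots\cup C_b$ with $a\leq b$. Their periods $2^a3^{k-b}$ are pairwise distinct, so $D$ is irredundant. In each of them, $C_a$ contains at most one junction, so $D$ is tame. By Theorem~\ref{thm:tame}, $D$ carries no nilpotent BN.
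\end{proof}

\section{Slow convergence}\label{sec:slow}

Let $A$ be a set of positive integers with maximum $n$. The {\bf register} $R(A)$ consists of the path $1\to 2\to\dots\to n$ and of the arcs $a\to 1$ for $a\in A$. It is strong and has excess $|A|-1$. Let $f$ be carried by $R(A)$, with $f(\0)=\0$. Its trajectories have the form $x_i(t)=s_{t+1-i}$, where $s_{1-n},\dots,s_0$ are arbitrary and, for $t\geq 1$,
\begin{equation}\label{eq:rec}
s_t=g\big((s_{t-a})_{a\in A}\big).
\end{equation}
Here $g=f_1$ depends on all its variables and $g(\0)=0$. If $f$ is nilpotent, then (\ref{eq:rec}) has no non-zero solution indexed by $\Z$.

\begin{example}
{\em The strong subgraphs of $R(A)$ correspond to the non-empty subsets $B$ of $A$, and have period $\gcd(B)$. By Theorem~\ref{thm:tame}, a nilpotent Boolean recurrence with set of delays $A$ exists if and only if $|A|\geq 2$ and some delay is a multiple of the greatest common divisor of the others. There is one for $\{6,15,16\}$, and none for $\{6,10,15\}$.}
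\end{example}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:quadratic}}]
Let $c$ be the largest multiple of $6$ with $c\leq n/2$, so that $c\geq 6$ and $c\geq n/2-5$. Let $A=\{c,n-1,n\}$. Since $\gcd(n-1,n)=1$, the register $R(A)$ is redundant and carries a nilpotent and-net. Let $f$ be any nilpotent BN that it carries, and write
\[
s_t=g(s_{t-c},s_{t-n+1},s_{t-n}).
\]
We first determine $g$, and then exhibit a long trajectory.

\smallskip
We need a fact about two delays $a$ and $b$, neither of which divides the other (compare \cite{GR16}). If $q$ is a non-zero Boolean function of two variables with $q(0,0)=0$, then $s_t=q(s_{t-a},s_{t-b})$ has a non-zero solution on $\Z$ supported by the multiples of $\gcd(a,b)$. If $q(1,1)=1$, take the indicator of these multiples. If $q$ is true only at $(1,0)$, take the indicator of $a\Z$, and argue symmetrically for $(0,1)$. Otherwise $q$ is the exclusive or. The recurrence on these multiples is then reversible, so it has a non-zero periodic solution.

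\smallskip
We have $g(0,0,1)=0$, since otherwise $\0$ would be its own only preimage under $f$. Suppose that $g(\cdot,\cdot,0)$ is not zero. The delays $c<n-1$ are multiples of $3$, and $c$ is even while $n-1$ is odd. So the fact gives a non-zero solution for $g(\cdot,\cdot,0)$ supported by $3\Z$. It also solves (\ref{eq:rec}): if $3\mid t$ then $s_{t-n}=0$, and otherwise the first two arguments of $g$ vanish. This is impossible, so $g(\cdot,\cdot,0)=0$.

In particular $g(0,1,0)=0$. The delays $c<n$ are even, and $3$ divides $c$ but not $n$. So the same argument with $2\Z$ gives $g(\cdot,0,\cdot)=0$. Finally, $g(1,1,1)=0$ because $\1$ is not a fixed point. Since $g$ is not zero, the recurrence is
\[
s_t=\neg s_{t-c}\wedge s_{t-n+1}\wedge s_{t-n}.
\]

\smallskip
Put $s_t=1$ exactly when $t=jn+i$ with $i,j\geq 0$ and $i+j<c$. We check the recurrence for $t=jn+i\geq c$, where $0\leq i<n$. If $j=0$, then $s_t=s_{t-n}=0$. If $j\geq 1$, then $s_{t-n}=s_{t-n+1}=1$ holds exactly when $i+j<c$. In that case the residue of $t-c$ modulo $n$ is $n-c+i\geq c$, so $s_{t-c}=0$, as required.

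Start from the configuration formed by $s_{c-n},\dots,s_{c-1}$. After $c(n-1)$ steps, vertex $n$ has the value $s_{(c-1)n}=1$. So the class of $f$ is greater than $c(n-1)\geq(n/2-5)(n-1)$.
\end{proof}

For the last proof we use the theorem of Bose and Chowla \cite{BC62}: for every prime $q$ and every $h\geq 2$, there are $q$ integers in $[0,q^h-1]$ such that distinct multisets of $h$ of them have distinct sums.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:tradeoff}(b)}]
On a register with $n$ vertices, every nilpotent BN has class at least $n$, because $x_n(n-1)=x_1(0)$. So we may assume that $h=\lfloor\log n/\log(4k+4)\rfloor$ is at least two.

Apply the theorem of Bose and Chowla with a prime between $k+1$ and $2k+2$. Keep $k+1$ of the integers and translate them to obtain a set $B$ with minimum $0$ and maximum $M<(2k+2)^h$. Then $(h+1)M\leq(4k+4)^h\leq n$. Let $A=\{n-b\mid b\in B\}$, so that $R(A)$ has $n$ vertices and excess $k$.

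\smallskip
A sum of more than $h$ elements of $A$ is at least $(h+1)(n-M)\geq hn$, and a sum of $j\leq h$ elements lies in $((j-1)n,jn]$. Since $0\in B$, distinct multisets of $j\leq h$ elements of $B$ have distinct sums. Hence every integer less than $hn$ is the sum of at most one multiset of elements of $A$.

\smallskip
Let $f$ be a nilpotent BN carried by $R(A)$, and choose $S\subseteq A$ with $g(\1_S)=1$. Call an integer in $[0,hn)$ {\em good} if it is a sum, possibly empty, of elements of $S$. Call it {\em bad} if it is a sum of elements of $A$, at least one of which is outside $S$. No integer is both good and bad.

Let $T=(h-1)n$. For $1-n\leq t\leq 0$, put $s_t=1$ exactly when $T-t$ is good. We claim that, for $1-n\leq t\leq T$, we have $s_t=1$ if $T-t$ is good and $s_t=0$ if $T-t$ is bad. This follows by induction on $t$. Let $t\geq 1$. If $T-t$ is good, then $T-t+a$ is good for $a\in S$ and bad for $a\in A\setminus S$, so $s_t=g(\1_S)=1$. If $T-t$ is bad, then $T-t+a$ is bad for all $a\in A$, so $s_t=g(\0)=0$.

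Since $0$ is good, $x_n(T+n-1)=s_T=1$. Thus the class of $f$ is at least $T+n=hn$.
\end{proof}

\end{document}
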